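\documentclass[12pt]{amsart}

\usepackage{enumerate,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{The exact number of blocks in simultaneous paving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for all large $k$, any $k$ contractions with zero diagonal have a common paving into $2k+1$ blocks of norm at most $1-10^{-7}$. No smaller number of blocks gives a bound less than $1$. We also show that $k$ unit norm Bessel sequences with integer bound $B$ have a common partition into $(B-1)k+1$ Riesz sequences when $k$ is large. This number is optimal for $k\equiv 1 \pmod B$.
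\end{abstract}
\maketitle

\section{Introduction}

This paper determines how many blocks are needed to pave a large number of matrices at once. Anderson \cite{An} showed that the Kadison--Singer problem is equivalent to a paving property of matrices with zero diagonal, and Marcus, Spielman, and Srivastava \cite{MSS} proved this property. Intersecting pavings of $k$ matrices gives a common paving, but its size is exponential in $k$. Popa and Vaes \cite[Remark 5.2]{PV} observed that the size has to grow at least linearly, and they posed the problem of estimating it.

For a matrix $A$, let $A[S]$ denote the principal submatrix indexed by $S$. Let $r(k,\ve)$ be the least $r$ with the following property. For every $n$ and all complex $n\times n$ matrices $A_1,\ldots,A_k$ with zero diagonal and norm at most $1$, the set $[n]=\{1,\ldots,n\}$ has a partition into $r$ sets $S_1,\ldots,S_r$, possibly empty, such that
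\[
\|A_j[S_c]\|\le \ve \qquad\text{for all } j\in[k],\ c\in[r].
\]
Define $r_H(k,\ve)$ in the same way for Hermitian matrices. The order of growth of these numbers was found in \cite[Theorem 1]{RS}.

\begin{theorem}[Ravichandran--Srivastava]\label{thm:RS}
Let $\ve>0$ and let $A_1,\ldots,A_k$ be Hermitian contractions with zero diagonal. Then the index set has a partition into at most $18k/\ve^2$ sets $S_c$ such that $\lambda_{\max}(A_j[S_c])<\ve$ for all $j$ and $c$.
\end{theorem}

Using both signs, and real and imaginary parts, this gives $r_H(k,\ve)\le 36k/\ve^2$ and $r(k,\ve)\le 288k/\ve^2$. The same paper gives examples that need $k\lfloor \ve^{-2}\rfloor$ blocks. These estimates leave open the least number of blocks for which a nontrivial paving exists, that is, the value of $r(k,\ve)$ for $\ve$ close to $1$. We find this value for all large $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that
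\[
r(k,\ve)=2k+1 \qquad\text{for all } k\ge k_0 \text{ and } 1-10^{-7}\le \ve<1.
\]
In the same range, $r_H(k,\ve)=k+1$ if $k$ is odd, and $k\le r_H(k,\ve)\le k+1$ if $k$ is even.
\end{theorem}

The lower bounds are elementary. As in \cite{PV}, consider the first $k$ powers of the cyclic shift on $\ell^2(\Z_{2k+1})$. Any two indices are joined by an entry equal to $1$ in one of these matrices, so they must lie in different blocks. For odd $k$, the same argument applies to the adjacency matrices of $k$ perfect matchings that decompose the complete graph on $k+1$ vertices. For even $k$ we use $r_H(k,\ve)\ge r_H(k-1,\ve)$. Thus Theorem \ref{thm:main} says that arbitrary contractions need no more blocks than permutation matrices do.

Some restriction on $\ve$ is necessary by the examples in \cite{RS}. In the Hermitian case some restriction on $k$ is necessary as well, since two blocks do not suffice for one matrix \cite{CEKP}. Our $k_0$ is very large, and we do not determine $r(k,\ve)$ for small $k$ or for $\ve$ outside the stated range.

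Our second result is the corresponding form of the Feichtinger problem. Here the Bessel bound is an arbitrary integer.

\begin{theorem}\label{thm:fei}
For every integer $B\ge2$ there are $\theta>0$ and $k_1$ such that the following holds for $k\ge k_1$. Suppose that $\{\phi^j_i\}_{i\in I}$, $j\in[k]$, are Bessel sequences of unit vectors with bound $B$, indexed by the same countable set $I$. Then $I$ has a partition into $(B-1)k+1$ sets $I_c$ such that every $\{\phi_i^j\}_{i\in I_c}$ is a Riesz sequence with bounds $\theta$ and $2$. If $k\equiv1\pmod B$, then the number of sets cannot be reduced.
\end{theorem}

\subsection{Review of higher rank signing}

The methods based on interlacing families \cite{Br, RS} lose a factor proportional to the number of matrices. We use instead the following recent result \cite[Theorem 1.1]{Ka}, in which the loss is logarithmic. It is the only result of Kadison--Singer type that we need.

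\begin{theorem}[Kathuria]\label{thm:Ka}
Let $C_1,\ldots,C_n$ be complex positive semidefinite matrices of rank at most $\rho$ and norm at most $\xi$ such that $\sum_v C_v=\bI$. Then there are signs $\chi_v\in\{\pm1\}$ such that
\[
\Big\|\sum_v \chi_vC_v\Big\|\le 10^4\sqrt{\xi\log(2\rho)}.
\]
\end{theorem}

This theorem controls the small entries of our matrices. The largest entries define a graph, and the numbers in Theorems \ref{thm:main} and \ref{thm:fei} are the bounds given by greedy coloring of this graph. Consequently, no colors are left over for the remaining entries. We get around this by a dichotomy. An index that meets many entries of intermediate size has smaller degree in the graph, and so it has spare colors. The other indices can be ordered so that their uncolored neighbors provide the spare colors. This leads to our main technical result.

\begin{theorem}\label{thm:tech}
For every integer $d\ge1$ there are $\ve_d<1$ and $k(d)$ such that the following holds for $k\ge k(d)$. Let $A_1,\ldots,A_k$ be $n\times n$ matrices with zero diagonal such that
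\[
\|A_j\|\le d \qquad\text{and}\qquad \sum_u |A_j(v,u)|^2\le d \qquad\text{for all } j \text{ and } v.
\]
Suppose that $A_j^*=A_{j^*}$ for an involution $j\mapsto j^*$ of $[k]$. Then $[n]$ has a partition into $dk+1$ sets $S_c$ such that $\|A_j[S_c]\|\le\ve_d$ for all $j$ and $c$. Moreover, $\ve_1\le 1-10^{-7}$.
\end{theorem}

The upper bounds in Theorem \ref{thm:main} follow by taking $d=1$. For Hermitian matrices the involution is the identity. For general matrices we use the list $A_1,\ldots,A_k,A_1^*,\ldots,A_k^*$.

Several devices in the proof are known. Degree splitting by the local lemma and the use of uncolored neighbors as a source of spare colors are standard in graph coloring \cite{MR}. The dyadic treatment of very small entries follows Harvey \cite{Ha}. The spectral cutoff in Lemma \ref{lem:choose} follows Akemann and Weaver \cite{AW}.

\subsection{Organization}
Section \ref{sec:select} collects the selection lemmas. In Section \ref{sec:graph} we split each matrix into a sparse part and a part with small entries, and we give combinatorial conditions that control the sparse part. Section \ref{sec:layers} constructs the order in which the indices are colored. Theorem \ref{thm:tech} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:fei} in Section \ref{sec:fei}.

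\section{Selection lemmas}\label{sec:select}

We begin with a convenient form of the local lemma.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, where each event $\mathcal E$ is determined by $|\mathcal E|\ge1$ members of a family of independent random variables. Let $0<\lambda\le1$. Suppose that for every variable,
\[
\sum_{\mathcal E} \P(\mathcal E)e^{\lambda|\mathcal E|}\le\lambda/2,
\]
where the sum runs over the events that involve this variable. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Let $x_{\mathcal E}=\P(\mathcal E)e^{\lambda|\mathcal E|}\le1/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the product of $1-x_{\mathcal E'}$ over the events $\mathcal E'$ that share a variable with $\mathcal E$ is at least $e^{-\lambda|\mathcal E|}$. This is the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}.
\end{proof}

Besides the bounds of Chernoff and Hoeffding, we use the following case of a theorem of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS}.

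\begin{lemma}\label{lem:read}
Let $X$ be a sum of indicators that are functions of independent random variables. If each variable affects at most $t$ of the indicators, then $\P(X\le \E X/2)\le\exp(-\E X/(8t))$.
\end{lemma}

The next lemma allows us to choose one color for each index from a list of candidates, with nearly the same effect on frame operators as averaging over the list.

\begin{lemma}\label{lem:choose}
Let $U$ be a finite set. For each $\alpha$ in a finite index set, let $\{x_{\alpha,v}\}_{v\in U}$ be vectors in a finite dimensional Hilbert space such that
\[
\sum_{v\in U}x_{\alpha,v}x_{\alpha,v}^*\le\bI \qquad\text{and}\qquad \|x_{\alpha,v}\|^2\le\xi.
\]
Suppose that for each $v$ at most $\rho$ of the vectors $x_{\alpha,v}$ are nonzero. Let $\kappa$ be a power of $2$, and let $O_v$, $v\in U$, be sets of size $\kappa$. Then we can choose $\varphi(v)\in O_v$ so that, for all $\alpha$ and $c$,
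\[
\Big\|\sum_{v:\ \varphi(v)=c}x_{\alpha,v}x_{\alpha,v}^*-\frac1\kappa\sum_{v:\ c\in O_v}x_{\alpha,v}x_{\alpha,v}^*\Big\|
\le K\xi^{1/4}\sqrt{\log(2\kappa\rho)},
\]
where $K$ is an absolute constant.
\end{lemma}

\begin{proof}
First let $C_v$ be positive semidefinite matrices of rank at most $\kappa\rho$ and norm at most $\xi$ with $C:=\sum_vC_v\le\bI$. Let $P$ be the spectral projection of $C$ onto $[\sqrt\xi,1]$. On the range of $P$, the matrices $C^{-1/2}PC_vPC^{-1/2}$ have norm at most $\sqrt\xi$ and sum to the identity. Theorem \ref{thm:Ka} gives signs such that $X=\sum_v\chi_vC_v$ satisfies $\|PXP\|\le10^4\xi^{1/4}\sqrt{\log(2\kappa\rho)}$. Since $-C\le X\le C$, we have $X=C^{1/2}X_0C^{1/2}$ with $\|X_0\|\le1$. Hence $\|(\bI-P)X\|\le\xi^{1/4}$, and
\begin{equation}\label{eq:sub}
\Big\|\sum_v\chi_vC_v\Big\|\le \gamma:=10^4\xi^{1/4}\sqrt{\log(2\kappa\rho)}+2\xi^{1/4}.
\end{equation}

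Now divide each $O_v$ into halves $O_v^+$ and $O_v^-$. Let $C_v$ be the block diagonal matrix whose block indexed by $(\alpha,c,\pm)$ equals $x_{\alpha,v}x_{\alpha,v}^*$ if $c\in O_v^\pm$, and is zero otherwise. Choose signs satisfying \eqref{eq:sub} and let $O_v'=O_v^{\chi_v}$. Omitting the subscripts of $x_{\alpha,v}$, we have
\[
\sum_{v:\ c\in O'_v}xx^*-\frac12\sum_{v:\ c\in O_v}xx^*
=\frac12\sum_{v:\ c\in O_v^+}\chi_vxx^*-\frac12\sum_{v:\ c\in O_v^-}\chi_vxx^*,
\]
which has norm at most $\gamma$. Repeat this until each list has one element. The total error is at most $\gamma(1+\frac12+\frac14+\cdots)=2\gamma$.
\end{proof}

\section{Reduction to a coloring problem}\label{sec:graph}

From now until the end of Section \ref{sec:proof} we fix matrices as in Theorem \ref{thm:tech}, and we refer to the elements of $V=[n]$ as vertices. The columns of $A_j$ also have squared norm at most $d$, because the list is closed under adjoints.

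\begin{notation}
The following constants depend only on $d$:
\[
\beta=\sqrt{\frac d{d+1}},\qquad \tau=\frac{1-\beta}{300},\qquad \sigma=\sqrt{1-\frac{\tau^2}d},\qquad \ve_d=\frac{1+\sigma}2,\qquad M=251d.
\]
Note that $\sigma\ge1-\tau\ge\beta+250\tau$. For $d=1$ we have $\ve_1\le1-\tau^2/4<1-10^{-7}$. We also fix a power of two $\kappa$ such that
\begin{equation}\label{eq:kappa}
3M\kappa^{-1/2}<(1-\sigma)/2.
\end{equation}
The following parameters depend on $k$:
\begin{gather*}
\Delta=dk,\qquad p=k^{-0.02},\qquad q=\lceil k^{0.1}\rceil,\qquad m=\lceil\log^2k\rceil,\\
\eta=\log^{-7}k,\qquad \xi=\log^{-12}k,\qquad D=2d/\eta^2.
\end{gather*}
We always assume that $k$ is large in terms of $d$. Asymptotic notation refers to $k\to\infty$, with constants that depend only on $d$. In particular, no estimate depends on $n$.
\end{notation}

Let $a_j(u,v)=\max\{|A_j(u,v)|,|A_j(v,u)|\}$. Define graphs $G_j$ and $\Gamma_j$ on $V$ by
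\[
uv\in G_j\iff a_j(u,v)>\eta,\qquad\qquad uv\in\Gamma_j\iff \tau<a_j(u,v)\le\sigma.
\]
Then $\Gamma_j\subset G_j$. The degrees in $G_j$ are at most $D$, and the degrees in $\Gamma_j$ are at most $2d/\tau^2$. Write
\[
A_j=F_j+E_j,
\]
where $F_j$ keeps the entries on the edges of $G_j$. The entries of $E_j$ have modulus at most $\eta$, and $E_j^*=E_{j^*}$. Let $R(v)$ be the set of vertices within distance $2$ of $v$ in some $G_j$. Then $|R(v)|\le2kD^2$, and $u\in R(v)$ if and only if $v\in R(u)$.

A row has at most $d$ entries of modulus greater than $\beta$. We call a row {\em saturated} if it has $d$ entries of modulus greater than $\sigma$. All other entries of a saturated row have modulus less than $\tau$.

\begin{definition}
A vertex $v$ is {\em loose} if row $v$ of $A_j$ is unsaturated for at least $p^4k$ values of $j$. Otherwise $v$ is {\em tight}. The set of tight vertices is denoted by $T$.

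Let $H$ be the graph in which $u$ and $v$ are adjacent if $a_j(u,v)>\sigma$ for some $j$, or if $u,v\in T$ and $a_j(u,v)>\beta$ for some $j$. Let $N(v)\subset R(v)$ be the set of neighbors of $v$ in $H$.

Let $\mathcal T$ be the family of triples of tight vertices that span a connected subgraph of some $\Gamma_j$. For $u\ne v$, let $w(u,v)$ be the number of members of $\mathcal T$ that contain both $u$ and $v$. Put $w(v,Y)=\sum_{u\in Y\setminus\{v\}}w(u,v)$.
\end{definition}

\begin{lemma}\label{lem:deg}
Every vertex satisfies $|N(v)|\le\Delta$. If $v$ is loose, then $|N(v)|\le\Delta-p^4k$. If $v$ is tight, then $w(v,T)\le L_0p^4k$, where $L_0=32d^2/\tau^4$.
\end{lemma}

\begin{proof}
The number $a_j(u,v)$ is the modulus of the $(v,u)$ entry of $A_j$ or of $A_{j^*}$. Hence each neighbor of $v$ accounts for an entry of modulus greater than $\beta$ in one of the $k$ rows indexed by $v$. This gives the first bound. If $v$ is loose, then each neighbor accounts for an entry of modulus greater than $\sigma$. An unsaturated row has at most $d-1$ such entries, which gives the second bound.

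If $v$ is not isolated in $\Gamma_j$, then row $v$ is unsaturated in $A_j$ or in $A_{j^*}$. For tight $v$ this happens for at most $2p^4k$ values of $j$. For each of them, $v$ lies in at most $2(2d/\tau^2)^2$ connected triples of $\Gamma_j$. Each triple contributes at most $2$ to $w(v,T)$.
\end{proof}

\begin{definition}\label{def:adm}
A set $S\subset V$ is {\em admissible} if
\begin{enumerate}[(i)]
\item $S$ contains no edge of $H$,
\item $S$ contains no member of $\mathcal T$,
\item no triple in $S$ that has a loose vertex spans a connected subgraph of any $G_j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sparse}
Suppose that every component of the induced graph $G_j[S]$ has at most $250$ vertices. Then $\|E_j[S]\|\le M$. If $S$ is also admissible, then $\|F_j[S]\|\le\sigma$.
\end{lemma}

\begin{proof}
The matrix $F_j[S]$ is block diagonal, with one block for each component. Its entries have modulus at most $\sqrt d$. Thus $\|E_j[S]\|\le d+250\sqrt d\le M$.

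Let $S$ be admissible. A block of size one is zero. A block indexed by $\{u,v\}$ has norm $a_j(u,v)$, which is at most $\sigma$ by (i). In a component with at least three vertices, all vertices are tight by (iii). Hence all entries of its block have modulus at most $\beta$ by (i). The pairs in this component with $a_j(u,v)>\tau$ are therefore edges of $\Gamma_j$, and they form a matching by (ii). These pairs contribute a matrix of norm at most $\beta$. The other entries contribute a matrix of norm at most $250\tau$, and $\beta+250\tau\le\sigma$.
\end{proof}

\section{Layers and random labels}\label{sec:layers}

In this section we construct a decreasing sequence of sets $T=Y_0\supset Y_1\supset\cdots$. The vertices of $Y_\ell\setminus Y_{\ell+1}$ will be colored before those of $Y_{\ell+1}$, and the loose vertices will be colored last. For $v\in T$ and $Y\subset T$ define
\[
s(v,Y)=\Delta-|N(v)\cap(T\setminus Y)|=\big(\Delta-|N(v)\cap T|\big)+|N(v)\cap Y|.
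\]
This is a lower bound on the number of spare colors at $v$ as long as $Y$ and the loose vertices are uncolored.

\begin{definition}\label{def:reg}
A set $Y\subset T$ is {\em $(\ell,L)$-regular} if
\begin{enumerate}[(i)]
\item $s(v,Y)\ge p^\ell k/L$ for all $v\in T$,
\item $w(v,Y)\le Lp^{\ell+4}k$ for all $v\in Y$,
\item $|R(v)\cap Y|\le Lp^\ell kD^2$ for all $v\in V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layer}
Let $Y$ be $(\ell,L)$-regular, where $1\le L\le p^{-1}\log k$ and $Lp^{\ell+4}k\ge1$. Then $Y$ has an $(\ell+1,8L)$-regular subset.
\end{lemma}

\begin{proof}
Put $W=Lp^{\ell+4}k$. Let $\tilde Y$ contain each vertex of $Y$ independently with probability $p$, and let
\[
Y'=\{u\in\tilde Y: w(u,\tilde Y)\le2pW\}.
\]
Then $Y'$ satisfies (ii) with parameters $(\ell+1,8L)$.

Condition (i) is automatic at $v$ if $\Delta-|N(v)\cap T|\ge p^\ell k/(2L)$. Otherwise $|N(v)\cap Y|\ge p^\ell k/(2L)$. For $u\in Y$, the variable $w(u,\tilde Y)$ has mean at most $pW$ and is independent of the event $u\in\tilde Y$. So $\P(u\in Y')\ge p/2$ by Markov's inequality, and
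\[
\E|N(v)\cap Y'|\ge p^{\ell+1}k/(4L).
\]
The function $w$ is symmetric and integer valued. Hence the choice made at $x\in Y$ affects at most $1+w(x,Y)\le2W$ of the events $u\in Y'$. By Lemma \ref{lem:read},
\[
\P\Big(|N(v)\cap Y'|<\frac{p^{\ell+1}k}{8L}\Big)\le\exp\Big(-\frac{1}{64L^2p^3}\Big)\le\exp(-k^{0.01}).
\]

For (iii), the mean of $|R(v)\cap\tilde Y|$ is at most $\mu=Lp^{\ell+1}kD^2$, and $\mu\ge p^{-3}$. By Chernoff's bound, this count exceeds $2\mu$ with probability at most $\exp(-p^{-3}/3)$.

Each of these bad events involves at most $k^3$ variables, and each variable is involved in at most $k^3$ of them. Lemma \ref{lem:LLL} with $\lambda=k^{-3}$ completes the proof.
\end{proof}

By Lemma \ref{lem:deg}, the set $Y_0=T$ is $(0,L_0)$-regular. We use Lemma \ref{lem:layer} to fix sets $Y_0\supset\cdots\supset Y_{10}$ such that $Y_\ell$ is $(\ell,L_\ell)$-regular with $L_\ell=8^\ell L_0$. Whenever $Y_\ell$ has been defined and $v\in Y_\ell$, we put
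\[
J_\ell(v)=\bigcup\big\{t\setminus\{v\}: t\in\mathcal T,\ v\in t,\ |t\cap Y_\ell|\ge2\big\}.
\]
Thus $J_\ell(v)\subset R(v)$ and $|J_\ell(v)|\le2w(v,Y_\ell)$.

\subsection{Random labels}
Before we continue the sequence, we give each vertex $u$ a label $(i(u),z(u),b(u))$. All coordinates of all labels are independent. The first coordinate is uniform on $[q]$. The second equals $1$ with probability $p$, and $0$ otherwise. The third takes the value $b\in[m]$ with probability $\pi_b$, where
\[
\pi_b=\kappa^{-1}(1-\kappa^{-1})^{b-1}\quad\text{for } b<m,\qquad \pi_m=(1-\kappa^{-1})^{m-1}.
\]
These probabilities satisfy
\begin{equation}\label{eq:geom}
\pi_1+\cdots+\pi_{b-1}+\kappa\pi_b\le1+1/k\qquad\text{for all } b\in[m].
\end{equation}
Indeed, the left hand side equals $1$ for $b<m$, and $\kappa\pi_m\le1/k$. For $i\in[q]$ put
\[
W_i=\{u\in V:i(u)=i\},\qquad W_0=\{u\in Y_{10}:z(u)=1\},\qquad U_i=W_i\cup W_0.
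\]
Finally, let $\Lambda_v$ be the graph on $R(v)\setminus\{v\}$ whose edges are the pairs $ux$ such that $\{v,u,x\}$ spans a connected subgraph of some $G_j$. It has at most $2kD^2$ edges.

\begin{proposition}\label{prop:labels}
The labels can be chosen so that the following hold for all $v\in V$, $i\in[q]$, and $j\in[k]$.
\begin{enumerate}[(a)]
\item Let $X$ be one of the sets $N(v)$, $N(v)\cap Y_\ell$, or $J_\ell(v)$, where $\ell\le10$. For every possible label $o$, the number of vertices of $X$ with label $o$ differs from its expected value by at most $k^{0.55}$.
\item The graph induced by $\Lambda_v$ on $W_i$ has a vertex cover of size at most $2k^{0.81}$.
\item Every component of $G_j[U_i]$ has at most $250$ vertices.
\item $\sum_{u\in U_i}|E_j(u,v)|^2\le(2d+4)\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:LLL} with $\lambda=k^{-3}$, treating each label as one variable. It suffices to show that each of four kinds of bad events contributes $o(k^{-3})$ to the sum in that lemma.

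Since $|X|\le2kD^2$, Hoeffding's inequality shows that one estimate in (a) fails with probability at most $2\exp(-k^{0.1}/D^2)$. For (b), let $h=\lceil k^{0.81}\rceil$. The probability that $W_i$ contains $h$ disjoint edges of $\Lambda_v$ is at most
\[
\Big(\frac{2ekD^2}{hq^2}\Big)^h\le e^{-h}.
\]
If it does not, then the endpoints of a maximal matching form the required cover. The events of these two kinds involve only labels in $R(v)$, and each label is involved in at most $k^2$ of them. So their contribution is $o(k^{-3})$.

For (c), note that $\P(u\in U_i)\le2p$. A given set of $101$ vertices lies in some $U_i$ with probability at most $q(2p)^{101}$, and in the same way a given set of $251$ vertices does so with probability at most $q(2p)^{251}$. We take one event for each set of $251$ vertices that is connected in some $G_j$. Such a set is traced by a walk of length $500$ from any of its vertices. Hence each vertex lies in at most $kD^{500}$ such sets, and the contribution is $O(kD^{500}qp^{251})=o(k^{-3})$.

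For (d), define for $t=0,1,\ldots$
\[
X_{j,v,t}=\{u:2^{-t-1}\eta^2<|E_j(u,v)|^2\le2^{-t}\eta^2\}.
\]
For each nonempty $X=X_{j,v,t}$, consider the event $\mathcal E$ that
\[
|X\cap U_i|>\xi|X|+2^{t/2}\log^2k\qquad\text{for some } i.
\]
We have $\E e^{|X\cap U_i|}\le e^{4p|X|}$ and $\xi\ge4p+\lambda$. Therefore
\[
\P(\mathcal E)e^{\lambda|X|}\le q\exp(-2^{t/2}\log^2k).
\]
For fixed $j$ and $t$, a vertex belongs to at most $2^tD$ of the sets $X_{j,v,t}$, since the rows of $E_j$ have squared norm at most $d$. The contribution of these events is thus at most
\[
kqD\sum_{t\ge0}2^t\exp(-2^{t/2}\log^2k)=o(k^{-3}).
\]
If none of them occurs, then
\[
\sum_{u\in U_i}|E_j(u,v)|^2\le\sum_{t\ge0}2^{-t}\eta^2\big(\xi|X_{j,v,t}|+2^{t/2}\log^2k\big)\le2d\xi+4\eta^2\log^2k=(2d+4)\xi. \qedhere
\]
\end{proof}

Fix such labels. By (c), (d), and Lemma \ref{lem:sparse}, the matrix $M^{-1}E_j[U_i]$ is a contraction whose columns have squared norm at most $\xi$. Any subfamily of its columns may therefore be used in Lemma \ref{lem:choose}. The same holds for $M^{-1}E_j[W_0]$.

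\subsection{The remaining layers}
The next layer is a set $Z$ on which all the matrices $E_j$ are small. Its vertices will be allowed to use every color. For $X\subset V$ write
\[
n_v(X;i,b)=|\{u\in N(v)\cap X: i(u)=i,\ b(u)=b\}|.
\]

\begin{lemma}\label{lem:Z}
There is a set $Z\subset W_0$ such that, for all $j$, $v$, $i$, and $b$,
\begin{align}
\|E_j[Z]\|&\le M\kappa^{-1/2}+o(1),\label{eq:Z1}\\
n_v(Z;i,b)&\ge\frac{p}{2\kappa}\cdot\frac{\pi_b}q\,|N(v)\cap Y_{10}|-2k^{0.55}.\label{eq:Z2}
\end{align}
Moreover, $Z$ is $(11,L_{10}/p)$-regular.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:choose} with $U=W_0$ and $O_u=[\kappa]$ to two kinds of families. For each $j$ we take the columns of $M^{-1}E_j[W_0]$. For each set
\[
X=\{u\in N(v)\cap W_0:i(u)=i,\ b(u)=b\}
\]
of size at least $k^{0.55}$ we take the scalars $|X|^{-1/2}\mathbf 1_X(u)$. We may use $\rho=k+\Delta$, so the error in Lemma \ref{lem:choose} is $o(1)$. Let $Z=\varphi^{-1}(1)$. The families of the first kind give \eqref{eq:Z1}. Those of the second kind give $|X\cap Z|\ge|X|/(2\kappa)$ when $|X|\ge k^{0.55}$. Hence $|X\cap Z|\ge|X|/(2\kappa)-k^{0.55}$ for sets of every size, and \eqref{eq:Z2} follows from Proposition \ref{prop:labels}(a).

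Summing \eqref{eq:Z2} over $i$ and $b$ gives, for $v\in T$,
\[
s(v,Z)\ge\frac p{2\kappa}s(v,Y_{10})-2qmk^{0.55}=\Omega(p^{11}k),
\]
because $p^{11}k=k^{0.78}$. This proves condition (i) of Definition \ref{def:reg}. Conditions (ii) and (iii) are inherited from $Y_{10}$.
\end{proof}

Put $Y_{11}=Z$ and $L_\ell=8^{\ell-11}L_{10}/p$ for $\ell\ge11$. As long as $L_\ell p^{\ell+4}k\ge1$, we use Lemma \ref{lem:layer} to choose an $(\ell+1,L_{\ell+1})$-regular set $Y_{\ell+1}\subset Y_\ell$. Since $p^{50}k=1$, this process stops at some $\ell_*\le48$. In particular, $L_\ell=O(1/p)$ throughout, as that lemma requires. Since $w$ is integer valued,
\begin{equation}\label{eq:last}
w(v,Y_{\ell_*})=0\qquad\text{for all } v\in Y_{\ell_*}.
\end{equation}
We set $Y_{\ell_*+1}=\varnothing$ and $T_\ell=Y_\ell\setminus Y_{\ell+1}$ for $0\le\ell\le\ell_*$.

\section{Proof of Theorem \ref{thm:tech}}\label{sec:proof}

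We now color $V$ with $\Delta+1$ colors so that every color class $S$ is admissible and every $E_j[S]$ is small. Divide the colors into $q$ palettes, each of size at least $\Delta/q-1$. A vertex of $W_i\setminus Z$ will receive a color from the $i$th palette. A vertex of $Z$ may receive any color.

For $v\in T_\ell$ let $J(v)=J_\ell(v)$. For a loose vertex $v\in W_i$, let $J(v)$ be the union of $R(v)\cap Z$ and the vertex cover in Proposition \ref{prop:labels}(b). Since $Z\subset Y_{10}$,
\begin{equation}\label{eq:Jloose}
|J(v)|\le L_{10}p^{10}kD^2+2k^{0.81}=O(k^{0.81})\qquad\text{for loose } v.
\end{equation}
We process the groups
\[
T_0,\ T_1,\ \ldots,\ T_{\ell_*},\ V\setminus T
\]
in this order, and we maintain the following rule:
\begin{equation}\label{eq:rule}
\text{if $u$ precedes $v$ and $u\in N(v)\cup J(v)$, then $u$ and $v$ get different colors.}
\end{equation}

\subsection{Coloring outside $Z$}
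Each of the twelve groups $X=T_0,\ldots,T_{10},V\setminus T$ is colored in $m$ rounds. Round $b$ treats the vertices of $X$ with $b(v)=b$, listed in any order. Each such vertex $v\in W_i$ in turn receives a set $O_v$ of $\kappa$ candidates from the $i$th palette. These must differ from the colors already given to members of $N(v)\cup J(v)$. They must also differ from the candidates of members of $N(v)\cup J(v)$ that come earlier in the same round.

When all vertices of the round have candidates, we choose their colors by Lemma \ref{lem:choose}. We use the indices $\alpha=(i,j)$ and the vectors
\begin{equation}\label{eq:x}
x_{(i,j),v}=\begin{cases}\text{column $v$ of } M^{-1}E_j[U_i] & \text{if } v\in W_i,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Every choice of candidates respects \eqref{eq:rule}. We must check that $\kappa$ candidates are always available, whatever was chosen in earlier rounds.

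Put $\nu_v(X)=|N(v)\cap X|$ for each of the twelve groups except $T_{10}$, and put
\[
\nu_v(T_{10})=\Big(1-\frac p{2\kappa}\Big)|N(v)\cap Y_{10}|.
\]
Proposition \ref{prop:labels}(a) and \eqref{eq:Z2} give, for all twelve groups,
\[
n_v(X;i,b)\le\frac{\pi_b}q\,\nu_v(X)+O(k^{0.55}).
\]
Let $v\in W_i$. A neighbor of $v$ outside $Z$ can exclude a color of the $i$th palette only if it lies in $W_i$. It excludes one color if it belongs to an earlier round, and at most $\kappa$ colors if it belongs to the current round. Hence, by \eqref{eq:geom}, the number of colors of the $i$th palette that are not excluded by $N(v)\setminus Z$ is at least
\begin{equation}\label{eq:free}
\frac1q\Big(\Delta-\sum_X\nu_v(X)\Big)-O(k^{0.6}).
\end{equation}
Here $X$ runs over those of the twelve groups that come no later than the group of $v$.

Suppose first that $v\in T_\ell$ with $\ell\le10$. The expression in parentheses equals $s(v,Y_{\ell+1})$ if $\ell\le9$, and it is at least $p\,s(v,Y_{10})/(2\kappa)$ if $\ell=10$. In both cases it is $\Omega(p^{\ell+1}k)$. The set $Z$ is still uncolored. By Proposition \ref{prop:labels}(a), the number of colors excluded by $J(v)$ is at most
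\[
\kappa|J(v)\cap W_i|=O(p^{\ell+4}k/q+k^{0.6}).
\]
Since $p^{\ell+1}k/q=\Omega(k^{0.68})$, more than $\kappa$ colors remain.

Suppose next that $v$ is loose. By Lemma \ref{lem:deg}, the quantity \eqref{eq:free} is at least $p^4k/q-O(k^{0.6})=\Omega(k^{0.82})$. The neighbors of $v$ in $Z$ belong to $J(v)$, and $J(v)$ excludes $O(k^{0.81})$ colors by \eqref{eq:Jloose}. Again more than $\kappa$ colors remain.

\subsection{Coloring $Z$}
The groups $T_{11},\ldots,T_{\ell_*}$ are colored one vertex at a time, by any color that respects \eqref{eq:rule}. When we reach $v\in T_\ell$, the set $Y_{\ell+1}$ and the loose vertices are uncolored. So the number of excluded colors is at most
\[
\Delta-s(v,Y_{\ell+1})+2w(v,Y_\ell).
\]
If $\ell<\ell_*$, then regularity gives $s(v,Y_{\ell+1})=\Omega(p^{\ell+2}k)$ and $w(v,Y_\ell)=O(p^{\ell+3}k)$. If $\ell=\ell_*$, then $w(v,Y_\ell)=0$ by \eqref{eq:last}. In either case at most $\Delta$ of the $\Delta+1$ colors are excluded. This completes the coloring.

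\subsection{The norm estimate}
Let $S$ be the class of a color from the $i$th palette. Then $S\subset W_i\cup Z\subset U_i$.

We first check that $S$ is admissible. Condition (i) of Definition \ref{def:adm} follows from \eqref{eq:rule}. For (ii), let $u_1,u_2,u_3$ be the vertices of a member of $\mathcal T$ in the order of processing, and let $u_2\in T_\ell$. Then $u_3\in Y_\ell$, so $u_1\in J(u_2)$. Thus $u_1$ and $u_2$ have different colors.

For (iii), suppose that a triple in $S$ is connected in some $G_j$ and has a loose vertex. Its last vertex $v$ is then loose, and $v\in W_i$. If one of the other two vertices lies in $Z$, then it lies in $R(v)\cap Z\subset J(v)$. Otherwise they form an edge of $\Lambda_v$ inside $W_i$, so one of them lies in the vertex cover contained in $J(v)$. Both cases contradict \eqref{eq:rule}. Hence $S$ is admissible, and Lemma \ref{lem:sparse} gives
\begin{equation}\label{eq:F}
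\|F_j[S]\|\le\sigma.
\end{equation}

It remains to estimate $E_j[S]$. Let $P_X$ denote the coordinate projection onto $X$, and let $S'=S\setminus Z$. In each of the $12m$ rounds, Lemma \ref{lem:choose} was applied with $\rho=k$, and so with error $O(\log^{-5/2}k)$. The rounds treat disjoint sets of vertices. Summing over them gives, for the vectors \eqref{eq:x} with $\alpha=(i,j)$,
\[
\sum_{v\in S'}x_{\alpha,v}x_{\alpha,v}^*\le\frac1\kappa\sum_{v\in W_i}x_{\alpha,v}x_{\alpha,v}^*+O(m\log^{-5/2}k)\,\bI\le\Big(\frac1\kappa+o(1)\Big)\bI.
\]
Thus $\|P_SE_jP_{S'}\|\le M\kappa^{-1/2}+o(1)$. Replacing $j$ by $j^*$ gives the same bound for $\|P_{S'}E_jP_S\|$. We now use \eqref{eq:Z1}, \eqref{eq:kappa}, and the identity
\[
P_SE_jP_S=P_SE_jP_{S'}+P_{S'}E_jP_{S\cap Z}+P_{S\cap Z}E_jP_{S\cap Z}
\]
to obtain
\[
\|E_j[S]\|\le3M\kappa^{-1/2}+o(1)\le(1-\sigma)/2.
\]
Together with \eqref{eq:F}, this gives $\|A_j[S]\|\le(1+\sigma)/2=\ve_d$. This proves Theorem \ref{thm:tech}, and with it Theorem \ref{thm:main}. \qed

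\section{Exact bounds in the simultaneous Feichtinger problem}\label{sec:fei}

Recall that $\{\phi_i\}_{i\in I}$ is a {\em Bessel sequence} with bound $B$ if its Gram matrix $G$ satisfies $G\le B\bI$. It is a {\em Riesz sequence} with bounds $\theta$ and $\theta'$ if $\theta\bI\le G\le\theta'\bI$. To treat infinite sequences, we first remove the assumption that the matrices are finite.

\begin{corollary}\label{cor:inf}
Theorem \ref{thm:tech} holds, with the same constants, for bounded operators on $\ell^2(\N)$. In particular, for $k\ge k_0$, any $k$ contractions on $\ell^2(\N)$ with zero diagonal have a common paving into $2k+1$ blocks of norm at most $1-10^{-7}$.
\end{corollary}

\begin{proof}
Let $\mathcal K_n$ be the set of maps $\N\to[dk+1]$ whose restriction to $[n]$ satisfies the conclusion of Theorem \ref{thm:tech} for the compressions to $[n]$. These sets are nonempty, decreasing, and compact in the product topology. Hence they have a common element. It gives the required partition, since the norm of an operator is the supremum of the norms of its finite principal submatrices.
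\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fei}]
Let $d=B-1$, and let $A_j+\bI$ be the Gram matrix of $\{\phi_i^j\}_{i\in I}$. Then $A_j$ is Hermitian with zero diagonal, and $-\bI\le A_j\le d\bI$. The Bessel inequality applied to $\phi_v^j$ gives
\[
\sum_u|A_j(v,u)|^2=\sum_u|\langle\phi_v^j,\phi_u^j\rangle|^2-1\le d.
\]
By Theorem \ref{thm:tech} and Corollary \ref{cor:inf}, there is a partition into $(B-1)k+1$ sets on which all the Gram matrices have spectrum in $[1-\ve_d,1+\ve_d]$. This proves the first claim with $\theta=1-\ve_d$.

For the second claim, let $k\equiv1\pmod B$ and $n=(B-1)k+1$. Then $n\equiv B\pmod{B(B-1)}$. By a theorem of Ray-Chaudhuri and Wilson \cite{RW}, for all large $n$ in this residue class there is a resolvable $2$-$(n,B,1)$ design. That is, there are $k$ partitions of $[n]$ into sets of size $B$ such that any two points lie in a common set of exactly one partition. For each $j$, assign orthonormal vectors to the sets of the $j$th partition, and let $\phi_i^j$ be the vector of the set that contains $i$. These are unit norm Bessel sequences with bound $B$. Any two indices have equal vectors in one of the sequences. Hence a common partition into Riesz sequences consists of singletons, and it needs $n$ sets.
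\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
C.~Akemann and N.~Weaver, \emph{A Lyapunov-type theorem from Kadison--Singer}, Bull. Lond. Math. Soc. \textbf{46} (2014), 517--524.

\bibitem{AS}
N.~Alon and J.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{An}
J.~Anderson, \emph{Extensions, restrictions, and representations of states on $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979), 303--329.

\bibitem{Br}
P.~Br\"and\'en, \emph{Hyperbolic polynomials and the Kadison--Singer problem}, arXiv:1809.03255.

\bibitem{CEKP}
P.~Casazza, D.~Edidin, D.~Kalra, and V.~Paulsen, \emph{Projections and the Kadison--Singer problem}, Oper. Matrices \textbf{1} (2007), 391--408.

\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan, \emph{A tail bound for read-$k$ families of functions}, Random Structures Algorithms \textbf{47} (2015), 99--108.

\bibitem{Ha}
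N.~Harvey, \emph{A note on the discrepancy of matrices with bounded row and column sums}, Discrete Math. \textbf{338} (2015), 517--521.

\bibitem{Ka}
T.~Kathuria, \emph{A walk from free probability to matrix discrepancy III: Higher rank Kadison--Singer and spectrally thin trees}, arXiv:2609.21279.

\bibitem{MSS}
A.~Marcus, D.~Spielman, and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem{MR}
M.~Molloy and B.~Reed, \emph{Graph colouring and the probabilistic method}, Springer, 2002.

\bibitem{PV}
S.~Popa and S.~Vaes, \emph{Paving over arbitrary MASAs in von Neumann algebras}, Anal. PDE \textbf{8} (2015), 1001--1023.

\bibitem{RS}
M.~Ravichandran and N.~Srivastava, \emph{Asymptotically optimal multi-paving}, arXiv:1706.03737.

\bibitem{RW}
D.~K. Ray-Chaudhuri and R.~M. Wilson, \emph{The existence of resolvable block designs}, in: A survey of combinatorial theory, North-Holland, 1973, 361--375.

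\end{thebibliography}

\end{document}
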